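\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\def\C{\mathbb{C}}
\def\s{\mathfrak{s}}
\def\dd{\mathfrak{d}}
\def\p{\mathfrak{p}}
\def\kk{\mathfrak{k}}
\def\im{\operatorname{im}}
\def\inv{\operatorname{inv}}
\def\qed{\hfill $\rule{3mm}{3mm}$}
\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\centerline{\Large\bf Classification of Symmetric Stochastic Ladder Models}
\vspace{4ex}
\begin{center}
\begin{minipage}{5in}
\centerline{\large Abstract}
\vspace{2ex}
For any semisimple Lie algebra acting irreducibly on the rungs of a ladder, we find all invariant nearest-neighbour Hamiltonians that are locally similar to Markov generators. We do the same for quantum algebras and ground state transformations. In both cases the Hamiltonians form an explicit simplicial cone of multi-species partial exclusion processes. In particular, a quantum algebra not of type $A$ gives no nontrivial process on an irreducible module unless states are discarded. The integrable members of the cone are the products of simple exclusion processes. For an arbitrary rung module, an invariant ladder locally similar to an ergodic process exists exactly when the module contains a singlet. There is then an exactly solvable family, which includes the $SU(2)$ ladder of Albeverio and Fei.
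\end{minipage}
\end{center}
\vspace{3ex}

Symmetry is a main source of exact results for stochastic lattice models. When a Markov generator is similar to a quantum spin Hamiltonian, the process inherits its spectrum, and the symmetries become duality relations \cite{ADHR,SS}. Invariant Hamiltonians are easily built from Casimir operators and coproducts, for any algebra and any representation. The difficulty is to make the jump rates nonnegative.

Albeverio and Fei achieved this for $A_n$ chains \cite{AF0} and, by a change of basis on each rung, for a family of integrable $SU(2)$ ladders \cite{AF}. They suggested treating quantum algebras likewise. Carinci, Giardin\`a, Redig and Sasamoto \cite{CGRS} developed a general scheme based on ground state transformations, and noted that it need not yield a Markov generator. In applications to types $C$ and $D$ \cite{K,KLLPZ,RLY}, the processes use only part of the representation. Blyschak et al.\ \cite{BBK} asked for a way to decide when states must be discarded. In type $A$, on the other hand, Bufetov \cite{Bu} constructed a large class of processes from Hecke algebras.

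In this letter we solve the positivity problem for all finite-dimensional irreducible rung modules. Theorems 1, 2 and 5 show that the Hecke algebra processes, coupled across the legs, are the only possibilities. They do not assume integrability, reversibility or self-adjointness. Theorem 3 selects the integrable cases. Theorem 4 treats reducible rungs and extends the Markov ladders of \cite{AF} to every algebra.

Let $A=\bigoplus_\theta A_\theta$ be a sum of complex simple Lie algebras, one for each leg $\theta$. Each of the $L\ge2$ rungs carries $V=\bigotimes_\theta V_\theta$, where $V_\theta$ is a nontrivial finite-dimensional irreducible $A_\theta$-module. For $0<q<1$ let $A_q$ be the quantum algebra, with
\[
\Delta E_i=E_i\otimes1+K_i\otimes E_i,\quad
\Delta F_i=F_i\otimes K_i^{-1}+1\otimes F_i,\quad
\Delta K_i=K_i\otimes K_i .
\]
Here $K_i$ acts on vectors of weight $\xi$ as $q^{(\xi,\alpha_i)}$. Its modules are completely reducible and have the classical characters \cite{Ja}. The value $q=1$ stands for $A$ itself, and $q>1$ reduces to $q<1$ by reversing the ladder. We consider invariant operators $H$ on $V^{\otimes L}$, and especially
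\begin{equation}\label{H}
H=\sum_{r=1}^{L-1}h_{r,r+1},\qquad h\in\operatorname{End}_{A_q}(V\otimes V).
\end{equation}

An intensity matrix has nonnegative off-diagonal entries and zero row sums, so it acts on functions. Discrete time is included, since a transition matrix minus the identity is an intensity matrix. We use two ways of passing from $H$ to a process.
\begin{itemize}
\item[(S)] {\it Local similarity} \cite{AF}. There is a basis of $V$ on each rung such that $H$ is an intensity matrix in the product basis.
\item[(G)] {\it Ground state transformation} \cite{CGRS}. There are a weight basis $\{e_x\}$ of $V$ and numbers $\psi(s)\neq0$, $s=(x_1,\dots,x_L)$, such that $H$ is an intensity matrix in the basis $\psi(s)\,e_{x_1}\otimes\dots\otimes e_{x_L}$.
\end{itemize}
We call $H$ {\it stochastic} if (G) holds, or if $q=1$ and (S) holds. In either case $\ker H$ contains a nonzero product vector. For (S) it is the constant function. For (G) it is the product of the highest weight vectors, which is the only state of its weight.

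We first describe the processes that will occur, following \cite{Bu}. Put $t=q^2$ and consider words in the colours $1,\dots,n$. The transition matrix $T_j$ interchanges the colours $a,b$ in slots $j,j+1$, with probability $1$ if $a<b$ and with probability $t$ if $a>b$. It is reversible for the weights $t^{-\inv(w)}$, where $\inv$ counts inversions. Identify the indicator function of a word $w$ with $q^{-\inv(w)}u_{w_1}\otimes u_{w_2}\otimes\cdots$, where $\{u_a\}$ is the standard basis of $\C^n$. By Schur--Weyl--Jimbo duality \cite{Ji}, the $T_j$ generate the commutant of $U_q(sl_n)$.

Give each rung $m$ slots, and let $\Sigma$ resample the order within each rung according to the weights $t^{-\inv(w)}$. The image of $\Sigma$ consists of the functions of the occupation numbers, and equals $(S^m\C^n)^{\otimes L}$. On two rungs, let $\sigma_k$ exchange the last $k$ slots of the first rung with the first $k$ slots of the second, keeping the order in each group. Let $T_{\sigma_k}$ be the product of the $T_j$ along a reduced word, and put
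\[
W_k=\Sigma\,T_{\sigma_k}\Sigma,\qquad 0\le k\le m .
\]
These are transition matrices. They are reversible, because $\sigma_k=\sigma_k^{-1}$. They span the commutant on two rungs, because the $\sigma_k$ are the shortest representatives of the double cosets of $S_m\times S_m$ in $S_{2m}$. For $q=1$, $W_k$ exchanges $k$ randomly chosen particles of each rung.

Assign to each leg a capacity $m_\theta$ and a number of colours $n_\theta$ as follows.
\begin{itemize}
\item If $A_\theta=sl_n$ and $V_\theta=S^m\C^n$ up to the diagram automorphism, then $(m_\theta,n_\theta)=(m,n)$. For $q=1$ the same applies to $A_\theta=sp_n$, $V_\theta=S^m\C^n$.
\item In all other cases $(m_\theta,n_\theta)=(1,\dim V_\theta)$ if $q=1$, and $m_\theta=0$ if $q<1$.
\end{itemize}
For ${\bf k}=(k_\theta)$ with $0\le k_\theta\le m_\theta$, put $W_{\bf k}=\bigotimes_\theta W_{k_\theta}$, where $W_0=1$. Every interaction
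\begin{equation}\label{cone}
h=\sum_{{\bf k}\ne0}c_{\bf k}\,(W_{\bf k}-1),\qquad c_{\bf k}\ge0,
\end{equation}
is invariant and gives a stochastic ladder. Our aim is the converse.

{\sf [Lemma]}. Let $V_1,\dots,V_L$ be irreducible $A_q$-modules with highest weight vectors $v_r$. Let $\mu$ be the invariant projection of $\bigotimes V_r$ onto its Cartan component, the submodule generated by $\bigotimes v_r$.

(a) $\mu$ does not vanish on any nonzero product vector.

(b) Let $H$ be invariant and be an intensity matrix in a basis $\{\varepsilon_s\}$ of product vectors. Suppose that $\ker H$ contains a nonzero product vector. Then $H\mu=\mu H=0$, and the process has no transient states.

{\sf [Proof]}. Part (a) is standard, and we recall the argument for later use. Let $a_r$ be weight vectors and let $n_r$ be maximal with $E_i^{n_r}a_r\ne0$. Then $E_i^{\sum n_r}$ sends $\bigotimes a_r$ to a nonzero multiple of $\bigotimes E_i^{n_r}a_r$, and higher powers send it to zero. Repeating this we reach $\bigotimes v_r$, so $\mu(\bigotimes a_r)\ne0$. For a general product vector, use its component of lexicographically largest weight, which is a product of weight vectors.

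The Cartan component has multiplicity one, so $H\mu=\mu H=\kappa\mu$ for a scalar $\kappa$. The product vector in $\ker H$ gives $\kappa=0$. The limit of $e^{\tau H}$ as $\tau\to\infty$ is the projection onto $\ker H$ along $\im H$, and it kills $\varepsilon_s$ if $s$ is transient. Such an $\varepsilon_s$ would lie in $\im H\subset\ker\mu$, contrary to (a). \qed

Write $s\sim s'$ for communicating states, and let $\pi>0$ be the stationary law on each class. In the situation of (b), $\ker H$ consists of the vectors whose coordinates are constant on classes, and
\begin{equation}\label{image}
\im H=\operatorname{span}\{\varepsilon_s/\pi(s)-\varepsilon_{s'}/\pi(s'):\ s\sim s'\}\subset\ker\mu .
\end{equation}

We begin with Lie algebras. The {\it on-site symmetry algebra} $\s$ of $H$ consists of all sums $X_1+\dots+X_L$ commuting with $H$, where $X_r$ is a traceless operator on the $r$-th rung.

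{\sf [Theorem 1]}. Let $q=1$ and let $H$ be any invariant stochastic operator on $V^{\otimes L}$, with no restriction on its interactions. Then $\s=\bigoplus_a sl(U_a)$, and the $r$-th rung is the $\s$-module $\bigotimes_aS^{m_{ra}}U_a$ for some $m_{ra}\ge0$. The states of the process are weight vectors for a Cartan subalgebra of $\s$. Moreover $H$ commutes with $\bigoplus_\theta sl_{n_\theta}$.

{\sf [Proof]}. Since $\s$ contains $A$, it acts irreducibly on each rung. It is therefore reductive, and its centre acts by traceless scalars. So $\s$ is semisimple, and the Lemma applies to it.

By irreducibility, for a generic Borel subalgebra of $\s$ the highest weight vectors $w_r$ of the rungs have no zero coordinate in the given bases. The vector $w=\bigotimes w_r$ lies in $\ker H$, so its coordinates are constant on classes. Rescaling the states by these coordinates leaves the matrix of $H$ unchanged. We may thus assume that (S) holds and that each $w_r$ is the constant function $1$.

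Let $\p\subset\s$ be the stabilizer of the line $\C w$, and let $\dd\subset\s$ consist of the diagonal matrices. For $X\in\s$ the function $Xw=\sum_rf_r(x_r)$, $f_r=X_rw_r$, lies in $\ker H$. It is constant on classes, so multiplication by it commutes with $H$. After subtracting a constant, this multiplication operator is an element $D\in\dd$, and $X-D\in\p$. Hence
\begin{equation}\label{dp}
\s=\dd+\p,\qquad \operatorname{codim}\p\le\dim\dd\le\operatorname{rank}\s .
\end{equation}

Mark a node of the Dynkin diagram of $\s$ if the highest weight of some rung is nonzero on it. Every component has a marked node, because the action is faithful. The codimension of $\p$ is the number of positive roots involving a marked node. Fix a marked node $k$ in a component. The sums of simple roots along paths starting at $k$ already give as many such roots as the rank of that component. By (\ref{dp}) there are no others, and $\dd$ is a Cartan subalgebra. In particular the highest root is such a path sum. So the component has type $A$, the node $k$ is an end node, and no other node of it is marked. This proves all but the last assertion.

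Each $U_a$ is an $A$-module. Let $\Theta_a$ be the set of legs acting nontrivially on it. As $V$ is irreducible, $S^{m_{ra}}U_a\cong\bigotimes_{\theta\in\Theta_a}V_\theta$ whenever $m_{ra}>0$. Comparing dimensions, the nonzero $m_{ra}$ have a common value $m_a$. If $m_a=1$, the action of $A$ on $U_a$ extends to $\bigoplus sl_{n_\theta}$. If $m_a\ge2$, we use Dynkin's theorem \cite{Dy}: a semisimple subalgebra of $sl(U)$ which is irreducible on $S^mU$ for some $m\ge2$ is $sl(U)$ or $sp(U)$. Then $\Theta_a=\{\theta\}$ and $(m_a,\dim U_a)=(m_\theta,n_\theta)$, and the action extends again. By Schur's lemma the extension acts on every rung in the standard way. \qed

The use of (\ref{dp}) parallels Demazure's description of automorphism groups of toric varieties \cite{De}, with the torus supplied by the conserved quantities. Since the interactions are arbitrary, Theorem 1 also applies site by site when one algebra acts on all legs in the same irreducible module.

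{\sf [Theorem 2]}. For $q=1$, the Hamiltonian (\ref{H}) is stochastic if and only if $h$ has the form (\ref{cone}).

{\sf [Proof]}. Suppose that $H$ is stochastic. The partial traces of $h$ are scalars by Schur's lemma. So the normalized trace of $H$ over the rungs $3,\dots,L$ is $h_{12}$ plus a constant, and $h_{12}$ commutes with $\s$. It is thus a linear combination of products $\bigotimes_aW_{k_a}$, over the factors $U_a$ present on both rungs. Each product is one of the $W_{\bf k}$, since for $m_a=1$ the flip of $U_a\otimes U_a$ is $\bigotimes_{\theta\in\Theta_a}W_{m_\theta}$. From $H\mu=0$ we obtain (\ref{cone}) with complex coefficients.

Take eigenvectors of $\dd$ as the colours in $U_a$. The given states are multiples of the indicator functions of the occupation configurations. The sum of these indicators lies in the Cartan component for $\s$, hence in $\ker H$. The multipliers are therefore constant on classes, and $H$ has the same matrix in both bases. Now fill the first rung with colour $1$ and all other rungs with colour $2$. The rate at which exactly $k_a$ particles of each factor $a$ are exchanged between the first two rungs is the coefficient of $\bigotimes W_{k_a}$. So that coefficient is nonnegative. \qed

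For example, let $A$ be simple and not isomorphic to any $sl_n$ or $sp_n$. Then on every irreducible module the only stochastic interactions are $c(P-1)$, where $P$ is the flip and $c\ge0$.

We call $h$ {\it integrable} if, up to an additive constant, $h=\check R'(0)$ for an analytic solution of the Yang--Baxter equation
\[
\check R_{12}(u)\check R_{23}(u+u')\check R_{12}(u')
=\check R_{23}(u')\check R_{12}(u+u')\check R_{23}(u),\qquad \check R(0)=1 .
\]
Expansion to third order gives Reshetikhin's condition \cite{KS}: for some two-rung operator $Y$,
\begin{equation}\label{resh}
[h_{12}+h_{23},[h_{12},h_{23}]]=Y_{12}-Y_{23}.
\end{equation}

{\sf [Theorem 3]}. For $q=1$, an interaction (\ref{cone}) is integrable if and only if $h=\sum_\Theta c_\Theta(P_\Theta-1)$, where the $\Theta$ are disjoint sets of legs and $P_\Theta$ flips the legs in $\Theta$. For $q<1$, it is integrable if and only if it is a sum of terms $c_\theta(W_1-1)$, each acting on a single leg with $m_\theta=1$.

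{\sf [Proof]}. The listed interactions come from tensor products of the standard solutions $1+uP$ and $1+\frac{e^u-1}{e^u-t}(T_1-1)$, with rescaled spectral parameters.

For the converse we call colour $1$ a particle and fill all other slots with colour $2$. Put $(k)=1+t+\dots+t^{k-1}$. Under $W_k$ a single particle jumps to the right with probability $(k)/(m)$. By reversibility it jumps to the left with probability $t^m(k)/(m)$. On leg $\theta$ its rates are thus $a_\theta=\sum c_{\bf k}(k_\theta)/(m_\theta)$ and $\tau_\theta a_\theta$, where $\tau_\theta=t^{m_\theta}$.

Start with two particles on rung 1, and consider the transition moving one of them to rung 3. It changes both outer rungs, so the corresponding entry $Z$ of (\ref{resh}) is zero. Since $h_{23}$ has a zero row at the initial state,
\[
Z=Z_1-2Z_2-Z_3,
\]
where $Z_1,Z_2,Z_3$ are the entries of $h_{12}^2h_{23}$, $h_{12}h_{23}h_{12}$ and $h_{12}h_{23}^2$.

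First let the particles be on different legs $1,2$, and move the second. Put
\[
b=\sum c_{\bf k}\frac{(k_1)(k_2)}{(m_1)(m_2)}\le\min(a_1,a_2).
\]
Label states by the two positions. The rates from $11$ to $12,21,22$ are $a_2-b$, $a_1-b$, $b$. The rates from $21$ and $22$ to $12$ are $\tau_1b$ and $\tau_1(a_1-\tau_2b)$. The total rate out of $12$ is $a_1+\tau_2(a_2-b)$. With $G=2a_1-(1+\tau_2)b\ge0$, we get
\begin{align*}
Z_1&=a_2\{\tau_1bG-(a_2-b)[2a_1+(1+\tau_2)(a_2-b)]\},\\
Z_2&=a_1(a_2-b)(\tau_1b-a_2),\qquad Z_3=-(1+\tau_2)a_2^2(a_2-b),\\
Z&=b\,\{(1+\tau_2)(a_2-b)(a_2-\tau_1b)+\tau_1bG\}.
\end{align*}
Both terms in the last braces are nonnegative. So either $b=0$, or $t=1$ and $a_1=a_2=b$. Thus two legs can move together only if $q=1$, and then they always move together.

Next put both particles on one leg with $m\ge2$ and $a>0$, and label states by occupation numbers. Let $u,b$ be the rates from $(2,0)$ to $(1,1),(0,2)$. Let $f,g$ be those from $(1,1)$ to $(0,2),(2,0)$. Let $u',b'$ be those from $(0,2)$ to $(1,1),(2,0)$. The reversible weights of $(0,2),(1,1),(2,0)$ are $\omega$, $t^{m-1}(m)^2$, $\tau^2\omega$, where $\omega=(m)(m-1)/(1+t)$. Hence
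\begin{equation}\label{rev}
b'=\tau^2b,\qquad g=\frac{t\tau\,(m-1)}{(1+t)(m)}\,u .
\end{equation}

Further relations come from the duality functions of \cite{Sch}. For $t<1$ put $\phi_j=t^{N_j}$, where $N_j$ counts the particles to the right of slot $j$. Then $T_j\phi_j=\phi_{j-1}+t\phi_{j+1}-t\phi_j$, and $T_i\phi_j=\phi_j$ for $i\neq j$. So $h\phi_m$ is a combination of the $\phi_j$. It is fixed by all $T_j$ with $j\ne m$, so only $\phi_0,\phi_m,\phi_{2m}$ occur. The states with at most one particle determine the coefficients:
\[
h\phi_m=a\,[\phi_0-(1+\tau)\phi_m+\tau\phi_{2m}].
\]
Evaluating on the two-particle states gives
\begin{equation}\label{dual}
u=(1+t)(a-b),\qquad tf-g=(t-\tau)a,\qquad tu'=(1+t)\tau(a-\tau b).
\end{equation}
These relations hold at $t=1$ by continuity. Now
\[
Z_1=a[bu'-u(u+b+f+g)],\qquad Z_2=au(\tau b-a),\qquad Z_3=-(1+\tau)a^2u .
\]
Substituting (\ref{rev}) and (\ref{dual}),
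\[
\frac Za=bu'+ub\Big(1-\tau+\frac\tau t\Big)
+u^2\Big(\frac{1-t}{1+t}+\frac\tau t-\tau\frac{(m-1)}{(m)}\Big).
\]
Both large brackets are positive, so $u=0$ and $bu'=0$. The first equation says that only $k_\theta\in\{0,m\}$ occur. By (\ref{dual}) we have $b=a$, and then $u'=0$ forces $t=1$. The two computations together give the stated forms. \qed

The two-lane processes of \cite{Li}, which split into independent exclusion processes, illustrate this theorem.

The rung of \cite{AF} is reducible, being a singlet plus a triplet. The next theorem shows that the singlet is what makes that model possible.

{\sf [Theorem 4]}. Let $V$ be any $A_q$-module of finite dimension $d\ge2$, and let $0<q\le1$.

(a) If an invariant operator on $V^{\otimes L}$ satisfies (S) and gives an ergodic (that is, irreducible) process, then $V$ contains a singlet.

(b) Conversely, let $\Omega$ be an invariant projection of $V$ onto a singlet. Put
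\begin{equation}\label{xxc}
\begin{aligned}
h={}&\alpha(\Omega\otimes\Omega-1)+\beta_1(\Omega\otimes1-1)+\beta_2(1\otimes\Omega-1)\\
&+\gamma\,[P(\Omega\otimes1)+P(1\otimes\Omega)-2].
\end{aligned}
\end{equation}
Then $h$ is invariant. If $\gamma\ge0$, $\alpha\ge0$ and $\alpha+d\beta_{1,2}\ge0$, the Hamiltonian (\ref{H}) satisfies (S). The process is ergodic if the inequalities involving $\alpha$ are strict. The spectrum is that of the open XXZ chain with longitudinal fields given by (\ref{xxc}) for $d=2$, each $n$-magnon level being repeated $(d-1)^n$ times.

(c) Let $q=1$, and let $H$ satisfy (S) with no transient states. Then each simple ideal $\kk$ of $\s$ either has type $A$ or annihilates the constant function.

{\sf [Proof]}. (a) The kernel of $H$ is a one-dimensional submodule, so it is trivial. It is spanned by a product vector, whose factors must then be weight vectors. The $L$ summands of $E_i$, and those of $F_i$, change the weights of different rungs. Each of them therefore kills this vector, and every factor is a singlet.

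(b) Flipping a module with a trivial module is an intertwiner for every $q$, so $h$ is invariant. Choose a basis in which all entries of $\Omega$ equal $1/d$. For $(x,y)\ne(x',y')$, the rate from $(x,y)$ to $(x',y')$ is
\[
\alpha/d^2+(\beta_1\delta_{yy'}+\beta_2\delta_{xx'}+\gamma\delta_{xy'}+\gamma\delta_{yx'})/d .
\]
This gives positivity and ergodicity. Next write $V=\C\oplus V'$ with $V'=\ker\Omega$. The operator $H$ moves the $V'$-rungs without changing their order or their internal states. On the sector with $n$ such rungs, it is the $n$-magnon block for $d=2$ tensored with the identity of $V'^{\otimes n}$.

(c) The proof of $\s=\dd+\p$ still applies, with $w$ the constant function. Write $\s=\kk\oplus\kk'$, where $\kk'$ is the centralizer of $\kk$. The projection of $\dd$ to $\kk$ is toral, so the projection $\p_1$ of $\p$ has codimension at most $\operatorname{rank}\kk$.

Suppose that $\p_1\ne\kk$. The closure of the adjoint orbit of $\p_1$ in the Grassmannian contains a closed orbit, of dimension at most $\operatorname{rank}\kk$. This is a flag variety, and it is not a point because $\kk$ is simple. The root count in Theorem 1 shows that $\kk$ has type $A$.

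If $\p_1=\kk$, then $\p\cap\kk$ is an ideal of $\kk$. If it were zero, $\p$ would be the graph of a surjection $\varphi$ from a subalgebra of $\kk'$ onto $\kk$. Every element of $\kk$ would then be $D_1-\varphi(D')$ for some $(D_1,D')\in\dd$. This would make $\kk$ a sum of two toral subalgebras, whereas $\dim\kk>2\operatorname{rank}\kk$. So $\kk\subset\p$, and $\kk w=0$. \qed

The interactions (\ref{xxc}) are XXC models \cite{Ma} with fields. Comparing entries shows that the matrix ${\cal H}''$ of \cite{AF}, minus its row sum, is the case
\[
d=4,\quad\alpha=16(a+2),\quad\beta_1=8(b-1),\quad\beta_2=8(b-9),\quad\gamma=24,
\]
where $a,b$ are the parameters of that paper. The conditions in (b) become $a\ge-2$ and $a+2b\ge16$, which contain the range given there.

We finally turn to quantum algebras, with $V$ again irreducible. The on-site symmetry algebra need no longer act irreducibly, so a different argument is required.

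{\sf [Theorem 5]}. Let $0<q<1$. Every invariant stochastic operator $H$ on $V^{\otimes L}$ has the form $H'\otimes1$, where $H'$ acts on the legs with $m_\theta>0$. In particular, if $A$ is simple then $H=0$, unless $A=sl_n$ and $V$ is a symmetric power of the vector representation or of its dual. The Hamiltonian (\ref{H}) is stochastic if and only if $h$ has the form (\ref{cone}).

{\sf [Proof]}. Let $v\in V$ be the highest weight vector, of weight $\lambda$. Call a node $j$ marked if $(\lambda,\alpha_j)>0$, and then put $x_j=F_jv$. For $y\in V$, let $y^{(r)}$ be the product vector with $y$ on rung $r$ and $v$ elsewhere. Call a marked node $i$ {\it active} if the states $x_i^{(r)}$ and $x_i^{(r')}$ communicate for some $r\ne r'$. Note that each class lies in one weight space.

{\it Step 1. A leg $\theta$ without active nodes is frozen.} Suppose that two communicating states have different $A_\theta$-weights on some rung. Take their binomial in (\ref{image}). For nodes $i$ outside $\theta$, repeatedly apply the highest power of $E_i$ that does not kill both terms. As in the Lemma, each term remains a product vector or vanishes, and the terms cannot cancel. We obtain a nonzero vector of $\im H$ in which all other legs are in their highest state.

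Choose a maximal weight among such vectors. That weight space of $\im H$ is killed by all $E_i$, and by (\ref{image}) it contains a binomial $\varepsilon_s-c\,\varepsilon_{s'}$ with $s\ne s'$. Let $E_i^{(r)}$ be the summand of $E_i$ that raises rung $r$. Some $E_i^{(r)}\varepsilon_s$ is nonzero, with $i$ a node of $\theta$, and it must cancel against some $E_i^{(r')}\varepsilon_{s'}$.

If $r=r'$, the binomial is a product vector in $\ker\mu$, which is impossible. So $r\ne r'$, and the rung weights of $s'$ differ from those of $s$ by $\alpha_i$ at $r$ and by $-\alpha_i$ at $r'$. This determines $i,r,r'$ uniquely, so every other raising summand kills $\varepsilon_s$, and likewise for $\varepsilon_{s'}$. Hence the two states are $x_i^{(r)}$ and $x_i^{(r')}$, and $i$ is active. This is a contradiction.

Thus $H$ preserves the $A_\theta$-weight of every rung. It then commutes with the $K_i$ of that leg on each rung, and with each summand of $E_i$ and $F_i$ separately. By Schur's lemma it acts as the identity on $V_\theta^{\otimes L}$.

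{\it Step 2. Positivity forces an algebraic relation.} The kernels of the Cartan projections form an ideal in the tensor algebra of $V$. In the quotient we write $ab\cdots$ for $\mu(a\otimes b\otimes\cdots)$. By part (a) of the Lemma, products of nonzero homogeneous elements are nonzero. If $y\in V$ has weight $\lambda-\beta$, then
\begin{equation}\label{comm}
vy=q^{(\lambda,\beta)}yv,
\end{equation}
because every monomial of weight $\beta$ in the $E_i$ takes the same value on both sides.

Fix an active node $i$ and corresponding rungs $r\ne r'$. Call a positive root $\beta$ {\it admissible} if it contains $\alpha_i$ once and contains no other marked simple root. The weight space of $V$ of weight $\lambda-\beta$ is then one-dimensional, by the Poincar\'e--Birkhoff--Witt theorem in the classical module. It is spanned by a vector $y=y_\beta$ obtained from $x_i$ by operators $F_l$ with $l$ unmarked. With $\delta=q^{(\lambda,\alpha_i)}$ we have
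\[
n=\delta^{L-r}y^{(r)}-\delta^{L-r'}y^{(r')}\in\im H,\qquad
w=\sum_{\rho=1}^L\delta^{\rho-L}y^{(\rho)}\in\ker H .
\]
For $y=x_i$ this follows from (\ref{image}), (\ref{comm}) and $w=F_iv^{\otimes L}$. It extends to $y_\beta$ because $F_l\,y^{(\rho)}=(F_ly)^{(\rho)}$ for unmarked $l$.

Let $j$ be any marked node with $\alpha_j\ne\beta$. Put $x=x_j$, $p=q^{(\alpha_j,\alpha_j)/2}$, $\ell=\langle\lambda,\alpha_j^\vee\rangle$ and $\nu=\langle\lambda-\beta,\alpha_j^\vee\rangle$. We claim that
\begin{equation}\label{key}
v\,(F_jy)=c\,xy\quad\text{for some }c\in\C .
\end{equation}
Applying $F_j$ to $vy=\delta\,yv$ and using (\ref{comm}) gives
\begin{equation}\label{signs}
(p^{-2\ell}-1)\,v\,(F_jy)=p^{-\nu}xy-\delta\,yx .
\end{equation}

Write $F_jy=\sum z$, where the $z$ are nonzero multiples of distinct basis vectors. The vector $F_jn$ consists of the terms $z^{(r)},z^{(r')}$ and of {\it double} terms, which have $x$ on one rung, $y$ on another and $v$ elsewhere. For a fixed $z$, its two terms have total image
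\[
(p^{-2\ell(L-r)}-p^{-2\ell(L-r')})\,v^{L-1}z\ne0
\]
under $\mu$. By (\ref{image}), however, the part of $F_jn$ in any one class has image zero. Terms with different $z$ lie in different classes, since their images are not proportional. So $z^{(r)}$ or $z^{(r')}$ communicates with a double term.

All these vectors occur in $F_jw\in\ker H$ with positive coefficients. By (\ref{image}), the terms of a kernel vector within one class have images that are {\it positive} multiples of each other. Using (\ref{comm}) and cancelling $v^{L-2}$, we find that $vz$ is a positive multiple of $xy$ or of $yx$. Summing over $z$, the element $v(F_jy)$ is a nonnegative combination of $xy$ and $yx$. The signs in (\ref{signs}) are opposite, so $xy$ and $yx$ must be proportional. Now (\ref{signs}) gives (\ref{key}).

{\it Step 3. The relation forces type $A$.} Put $[k]=(p^k-p^{-k})/(p-p^{-1})$. For any weight vector $y\neq0$ satisfying (\ref{key}), with $K_jy=p^\nu y$, define
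\[
I(y)=c\,p^{\nu-\ell}[\ell].
\]
Applying $E_l$ with $l\ne j$ to (\ref{key}) gives the same relation for $E_ly$, with $c$ replaced by $cq^{-(\alpha_j,\alpha_l)}$. Hence $I(E_ly)=I(y)$ whenever $E_ly\ne0$. Applying $E_j$ instead gives $p^\ell[\nu]=c[\ell]$ if $E_jy=0$, and $p^\ell[2][\ell-1]=c[\ell](1+p^{-2})$ if $y=x$. So, for vectors satisfying (\ref{key}),
\begin{equation}\label{I}
I(y)=p^\nu[\nu]\ \text{ if }E_jy=0,\qquad I(x)=p^{\ell-1}[\ell-1].
\end{equation}
The function $k\mapsto p^k[k]$ is injective. Also $E_jy_\beta=0$ for marked $j$ and admissible $\beta\ne\alpha_j$, because $\lambda-\beta+\alpha_j$ is not a weight.

Take a marked node $j\ne i$. We can raise $y_\beta$ to $v$ without using $E_j$. So (\ref{I}) gives $\nu=\ell$, that is, $(\beta,\alpha_j)=0$ for all admissible $\beta$. If the component of $i$ had another marked node, take a nearest one as $j$. The sum of the simple roots on the path from $i$ to $j$, omitting $\alpha_j$, would contradict this. So $i$ is the only marked node of its component.

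Now take $j=i$. We can raise $y_\beta$ to $x_i$ by unmarked $E_l$. So (\ref{I}) gives $\nu=\ell-1$, that is,
\[
\langle\beta,\alpha_i^\vee\rangle=1\quad\text{for every admissible }\beta\ne\alpha_i .
\]
If $\beta+\alpha_i$ were a root, the $\alpha_i$-string through $\beta$ would also contain $\beta-2\alpha_i$, whose coefficients have both signs. Every positive root is built by adding simple roots one at a time, so no root contains $\alpha_i$ more than once. Hence the highest root of the component contains $\alpha_i$ once and is not orthogonal to it. By the tables of root systems \cite{Bo}, this happens only at an end node of type $A$. An active leg therefore has $m_\theta>0$. With Step 1, this proves the first two assertions.

{\it Step 4. The cone.} Let $H$ be given by (\ref{H}). Only $h_{12}$ can change the weight of the first rung. So $h$ preserves the rung weights of the legs with $m_\theta=0$, and it acts trivially on them as in Step 1. Since the $W_k$ span the commutants and $H\mu=0$, it has the form (\ref{cone}) with complex coefficients.

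Let $Q_\xi$ project onto the states with occupation numbers $\xi$ on the legs with $m_\theta>0$. Let $w$ be the constant function of these occupation numbers, tensored with any nonzero vector on the other legs. Then $w\in\ker H$. Let $\xi$ have colour $1$ on the first rung and colour $2$ elsewhere, and let $\xi'$ result from exchanging ${\bf k}\neq0$ particles between the first two rungs. Then
\[
Q_\xi HQ_{\xi'}w=c_{\bf k}\,Q_\xi w,\qquad Q_\xi w\ne0 .
\]
The coordinates $w_s$ in the given basis are constant on classes. So for $s\in\xi$, the $s$-coordinate of the left side is $w_s\sum_{s'\in\xi'}H(s,s')$. Hence $c_{\bf k}\ge0$. \qed

Theorem 5 answers the question of \cite{BBK} for all irreducible modules. In types $B$, $C$, $D$, $E$, $F$ and $G$, apart from the low-rank coincidences with type $A$, states must always be discarded to obtain a nontrivial process, whatever central element, weight basis and ground state are used. The same holds for the six-dimensional module of $so_6=sl_4$. Two cases are not classified here: bases other than weight bases when $q\ne1$, and the full set of stochastic interactions on a reducible rung.

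\end{document}
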